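\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\tto}{\rightsquigarrow}

\begin{document}

\title[Isometric extension and the dual ball]{On the isometric extension of H\"older maps and the geometry of the dual ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite dimensional normed space $X$ and every locally compact Hausdorff space $L$, we determine the exponents $\alpha$ for which all $\alpha$-H\"older maps from subsets of $X$ into $C_0(L)$ extend with the same constant. They form the interval $(0,1]$ if $L$ is an $F'$-space or if the convex subsets of the dual ball of $X$ satisfy an explicit inequality, and the interval $(0,1)$ otherwise. For semialgebraic norms, this inequality is equivalent to a simple condition on pairs of faces. For general norms, the condition on faces is sufficient but not necessary. We apply these results to direct sums and to three-dimensional subspaces of $L_1$.
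\end{abstract}

\maketitle

\section{Introduction - Notation}

All normed spaces are real. Let $0<\alpha\le1$. A map $f$ from a subset of a normed space $X$ into a normed space $Y$ is $\alpha$-H\"older with constant $C$ if $\|f(x)-f(y)\|\le C\|x-y\|^\alpha$ on its domain. Following Naor \cite{N}, we write $\A(X,Y)$ for the set of those $\alpha$ for which every such map has an \emph{isometric} extension to $X$, that is, one with the same constant.

Lancien and Randrianantoanina \cite{LR} studied this set for $Y=c_0$ and for $Y=C(K)$, with $K$ infinite, compact and metrizable. They found that it is empty when $X$ is infinite dimensional. For $X$ finite dimensional, they proved that $\A(X,c_0)=(0,1]$ and that $\A(X,C(K))=\A(X,c)$ is one of the intervals $(0,1]$ and $(0,1)$. Polyhedral spaces give the first and $\ell_2^2\oplus_1\ell_2^2$ gives the second. Kalton \cite{K1} (see also \cite{K2}) then described the $C(K)$-extension constants of a metric space by a metric condition on pairs of sequences. He showed that $1\in\A(X,c)$ if the finite dimensional space $X$ is smooth or has dimension two, and he gave a counterexample in dimension three. As far as we know, no condition on the shape of the ball was known to separate the two cases.

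We give such a condition here. From now on $X$ is finite dimensional, $Q$ is the closed unit ball of $X^*$, and $\K$ is the family of nonempty compact convex subsets of $Q$, with the Hausdorff distance. For $A,B\in\K$, the set $B-A=\{p-q:p\in B,\ q\in A\}$ is contained in $Q-A$. We measure how much of this inclusion survives a perturbation of $A$ by
\begin{multline*}
\kappa(A,B)=\sup\{t\in[0,1]:\ t(B-A)\subset Q-A'\\
\text{for all $A'\in\K$ close enough to $A$}\}.
\end{multline*}
A topological space is an \emph{$F'$-space} if its disjoint cozero sets have disjoint closures. Discrete spaces are $F'$-spaces, and infinite compact metric spaces are not. Our main result, Theorem \ref{main}, states that for any locally compact Hausdorff space $L$, we have $\A(X,C_0(L))=(0,1]$ if $L$ is an $F'$-space or if
\begin{equation}\label{crit}
\kappa(A,B)+\kappa(B,A)\ge1\qquad\text{for all }A,B\in\K,
\end{equation}
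and that $\A(X,C_0(L))=(0,1)$ in all other cases.

In section 2, we describe the role of $L$ and reduce the problem to Lipschitz maps into $c$. Section 3 contains the proof of the main result.

In section 4, we introduce a condition (S) on pairs of faces of $Q$ which implies \eqref{crit}. The two conditions are equivalent when $Q$ is semialgebraic or stable. It follows that $\A(X,c)=(0,1]$ when $Q$ is the intersection of a polytope and a strictly convex body, and when $X$ is a subspace of $L_1$ of dimension at most three. These classes contain the polyhedral, smooth and two-dimensional spaces of \cite{LR,K1}. We also treat $\ell_1$-sums and $\ell_\infty$-sums. We end with a three-dimensional space which satisfies \eqref{crit} but not (S).

For a compact set $C\subset X^*$ and $x\in X$, we write $\sigma_C(x)=\max_{q\in C}q(x)$.

\section{Maps into $C_0(L)$ spaces}

Fix $\alpha\in(0,1]$ and put
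$$d(x,y)=\|x-y\|^\alpha,\qquad h_y(x)=d(x,y)-d(0,y).$$
In this section, a contraction is a $1$-Lipschitz map for $d$. We write $y_k\tto h$ if $h_{y_k}\to h$ pointwise on $X$. Then $h$ is a contraction and $h(0)=0$. By Ascoli's theorem, every sequence in $X$ has a subsequence which converges in this sense.

We call two sequences $y_k\tto h$ and $z_k\tto g$ an \emph{obstruction} if there is $\e>0$ such that
$$(g+h)(y_k)\ge\e\quad\text{and}\quad(g+h)(z_k)\ge\e\qquad\text{for all }k.$$

\begin{lem}\label{easy}
If $y_k\tto h$, then $\inf_kh(y_k)\le0$. Both sequences of an obstruction tend to infinity, and there is no obstruction when $\alpha<1$.
\end{lem}

\begin{proof}
If $(y_k)$ has a cluster point $y$, then $h=h_y$. So $h(y)=-d(0,y)\le0$, and $(g+h)(y)\le0$ for every contraction $g$ vanishing at $0$.

Suppose that $\|y_k\|\to\infty$. If $\alpha<1$, then $h=0$. If $\alpha=1$, let $u$ be a cluster point of $u_k=y_k/\|y_k\|$. When $\|y_j\|\ge\|y_k\|$, we have, as in \cite[Lemma 2.2]{LR},
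$$\|y_j-y_k\|\le\|y_j\|-\|y_k\|+\|y_k\|\,\|u_j-u_k\|.$$
Hence $h(y_k)\le-\|y_k\|(1-\|u-u_k\|)$, which is negative for some $k$. All the assertions follow.
\end{proof}

For compact metrizable $L$, the next theorem is a variant of the criteria of \cite{LR} and \cite{K1}, and the use of semicontinuous envelopes comes from \cite{K1}. The compact $F'$-spaces are the $F$-spaces, whose role in the isometric extension of linear operators is well known (see \cite{ACCGM}).

\begin{theorem}\label{target}
Let $L$ be a locally compact Hausdorff space. Then $\alpha\in\A(X,C_0(L))$ if and only if $L$ is an $F'$-space or there is no obstruction.
\end{theorem}

\begin{proof}
For the ``if'' part, it is enough, by Zorn's lemma, scaling and translation, to extend a contraction $f:M\to C_0(L)$ to $M\cup\{0\}$, where $\emptyset\ne M\subset X$. Let $K=L\cup\{\infty\}$ be the one point compactification of $L$, with $\infty$ isolated if $L$ is compact. We view $C_0(L)$ as the space of continuous functions on $K$ which vanish at $\infty$. For $t\in K$, put
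$$l(t)=\sup_{x\in M}\big(f(x)(t)-d(x,0)\big),\qquad u(t)=\inf_{x\in M}\big(f(x)(t)+d(x,0)\big).$$
These functions are bounded and $l\le u$. We need $v\in C_0(L)$ with $l\le v\le u$. Let $l^*$ be the upper semicontinuous envelope of $l$ and $u_*$ the lower semicontinuous envelope of $u$.

Fix $t\in K$ and a dense sequence $(x_j)$ in $M$. Choose $t_k\in K$ and $y_k\in M$ such that $|f(x_j)(t_k)-f(x_j)(t)|<1/k$ for $j\le k$ and
$$f(y_k)(t_k)-d(y_k,0)>l^*(t)-1/k.$$
The left side is at most $f(x_j)(t_k)+h_{y_k}(x_j)$. Passing to a subsequence, and arguing in the same way for $u_*$, we obtain sequences $y_k\tto h$ and $z_k\tto g$ in $M$ such that
\begin{equation}\label{env}
l^*(t)\le f(x)(t)+h(x),\quad u_*(t)\ge f(x)(t)-g(x)\qquad(x\in M).
\end{equation}
For $t=\infty$, Lemma \ref{easy} now gives $l^*(\infty)\le0\le u_*(\infty)$.

Suppose that $l^*(t)>r>u_*(t)$ for some $t\in L$ and $r\in\R$. By \eqref{env}, $(y_k)$ and $(z_k)$ form an obstruction. Moreover, $L\cap\{l>r\}$ and $L\cap\{u<r\}$ are disjoint and both have $t$ in their closure. They are cozero sets, since $l$ and $u$ can be computed from the countable set $\{x_j\}$. So $L$ is not an $F'$-space. Under either hypothesis of the theorem we therefore have $l^*\le u_*$ on $K$. Replacing the values of $l^*$ and $u_*$ at $\infty$ by $0$ preserves their semicontinuity. The Kat\v etov--Tong theorem \cite{T} then provides a continuous function $v$ between them, as required.

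Conversely, let $y_k\tto h$ and $z_k\tto g$ be such that $g+h\ge2\e>0$ on the set $M$ of all the $y_k$ and $z_k$. Let $\omega_1,\omega_2\ge0$ be continuous functions on $L$ such that $U=\{\omega_1>0\}$ and $V=\{\omega_2>0\}$ are disjoint and their closures share a point $t_0$. Take $\chi\in C_0(L)$ with $0\le\chi\le1$ and $\chi=1$ near $t_0$. On $M$, put
$$\f=\frac{g-h}2,\qquad P_k=(\e-h_{y_k}-\f)^+,\qquad N_k=(\e-h_{z_k}+\f)^+,$$
and define
$$f(x)=\chi\cdot\Big(\f(x)+\sup_k\min(1,k\omega_1)P_k(x)-\sup_k\min(1,k\omega_2)N_k(x)\Big).$$
For $x\in M$, both $P_k(x)$ and $N_k(x)$ tend to $0$. So the suprema are uniform limits of continuous functions, and $f(x)\in C_0(L)$. The functions $\f$, $\f+P_k=\max(\f,\e-h_{y_k})$ and $\f-N_k=\min(\f,h_{z_k}-\e)$ are contractions. At a given point of $L$, one of $\omega_1,\omega_2$ vanishes, so the bracket is a supremum or an infimum of convex combinations of these contractions. Thus $f$ is a contraction.

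If $t\in U$ and $\chi(t)=1$, then $f(y_k)(t)\ge\e+d(y_k,0)$ for large $k$. The value $v$ at $0$ of a contractive extension would therefore satisfy $v\ge\e$ on $U\cap\{\chi=1\}$. In the same way, $v\le-\e$ on $V\cap\{\chi=1\}$. Such a function is not continuous at $t_0$.
\end{proof}

\section{Maps into $c$}

By Lemma \ref{easy} and Theorem \ref{target}, it remains to decide when $1\in\A(X,c)$, that is, when there is no obstruction for $\alpha=1$. We take $\alpha=1$ in the rest of the paper.

\begin{theorem}\label{main}
Let $X$ be a finite dimensional normed space and $L$ a locally compact Hausdorff space. If $L$ is an $F'$-space, or if
$$\kappa(A,B)+\kappa(B,A)\ge1\qquad\text{for all }A,B\in\K,$$
then $\A(X,C_0(L))=(0,1]$. Otherwise $\A(X,C_0(L))=(0,1)$.
\end{theorem}

The limits of the functions $h_y$ at infinity are the horofunctions of $X$. We study them by epi-convergence on the dual ball, following Walsh \cite{W}. For $y\in X$ and $q\in Q$, let $a_y(q)=\|y\|-q(y)\ge0$. We say that $(y_k)$ has \emph{profile} $a:Q\to[0,\infty]$ if $a_{y_k}$ epi-converges to $a$. This means that
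\begin{itemize}
\item[(P1)] $a(q)\le\liminf a_{y_k}(q_k)$ whenever $q_k\to q$ in $Q$;
\item[(P2)] each $q\in Q$ is the limit of some $q_k\in Q$ with $a_{y_k}(q_k)\to a(q)$.
\end{itemize}
We use the following standard facts \cite[Chapter 7]{RW}. Every sequence has a subsequence with a profile, and profiles are inherited by subsequences. A profile is convex and lower semicontinuous. Since $Q$ is compact, (P1) and (P2) imply the convergence of minima, also after the addition of a fixed continuous function. Hence $\min a=0$ and $y_k\tto h$, where $h(x)=\max_{q\in Q}(-q(x)-a(q))$. Moreover, for $x\in X$,
\begin{equation}\label{shift}
(y_k+x)\ \text{ has profile }\ q\mapsto a(q)-q(x)+h(-x).
\end{equation}

If $(w_k)$ has profile $b$, then $-w_k\tto g$ for some $g$, and $G=g+h$ is given by
\begin{equation}\label{G}
G(x)=\max_{p,q\in Q}\big((p-q)(x)-a(q)-b(p)\big).
\end{equation}
So an obstruction exists if and only if there are $\e>0$ and sequences $(y_k)$, $(w_k)$ with profiles $a$, $b$ such that
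\begin{equation}\label{obs}
G(y_k)\ge\e\quad\text{and}\quad G(-w_k)\ge\e\qquad\text{for all }k.
\end{equation}
The two sequences play symmetric roles in \eqref{obs}.

\begin{lem}\label{bound}
Let $(y_k)$ have profile $a$ and let $A,B\in\K$. If $a\le s<\infty$ on $A$ and $\kappa(A,B)>0$, then
$$\limsup_k\sigma_{B-A}(y_k)\le s/\kappa(A,B).$$
\end{lem}

\begin{proof}
Let $t,\delta>0$ be such that $t(B-A)\subset Q-A'$ for all $A'\in\K$ within $\delta$ of $A$. Take a finite $\delta/2$-net $(q^i)$ of $A$ and points $q_k^i\to q^i$ as in (P2). Let $A_k$ be the convex hull of the $q^i_k$. For large $k$, $A_k$ is within $\delta$ of $A$, so
$$t\,\sigma_{B-A}(y_k)\le\sigma_{Q-A_k}(y_k)=\max_ia_{y_k}(q_k^i).$$
The limit of the right side is at most $s$. Now let $t$ tend to $\kappa(A,B)$.
\end{proof}

The key step is that \eqref{crit}, applied only to segments, forces all profiles to be affine.

\begin{lem}\label{rigid}
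Assume that $\kappa(A,A)\ge1/2$ for every segment $A\subset Q$. Let $(y_k)$ have profile $a$ and let $E=\{a<\infty\}$. Then $E$ is compact, $a$ is affine on $E$, and
\begin{equation}\label{osc}
\sup_{q,q'\in E}\big|(q-q')(y_k)+a(q)-a(q')\big|\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
It is enough to prove this along some subsequence of an arbitrary subsequence. Lemma \ref{bound} with $A=B=[q,q']$ gives
\begin{equation}\label{seg}
\limsup_k|(q-q')(y_k)|\le2\max(a(q),a(q'))\qquad(q,q'\in E).
\end{equation}
Let $V$ be the linear span of $E-E$. By \eqref{seg}, we may assume that there is $x_0\in X$ with $v(y_k)\to v(x_0)$ for all $v\in V$. Put $\tilde a(q)=a(q)+q(x_0)$.

Let $q$ be a point of the relative interior of $E$ at which $\tilde a|_E$ is differentiable. Write its derivative as $v\mapsto v(x)$, $v\in V$, with $x\in X$. By \eqref{shift}, the profile $a'$ of $(y_k-x_0+x)$ differs by a constant from $r\mapsto\tilde a(r)-r(x)$. It is convex and its derivative at $q$ is zero. Therefore $a'(q)=\min a'=0$, and $a'(q+sv)=o(s)$ as $s\downarrow0$, for each $v\in V$. We apply \eqref{seg} to the sequence $(y_k-x_0+x)$ and the points $q$, $q+sv$. This gives $s|v(x)|\le o(s)$, so $v(x)=0$.

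Thus $\tilde a$ has derivative zero almost everywhere in the relative interior of $E$. Being locally Lipschitz there, it is constant there. By convexity and lower semicontinuity, it takes the same value on the closure of $E$. So $E$ is closed, and $a(q)-a(q')=-(q-q')(x_0)$ on $E$, which yields \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that \eqref{crit} fails if and only if there is an obstruction.

Suppose that $\kappa(A,B)<t$ and $\kappa(B,A)<t'$, with $t+t'<1$. There are $A_k\to A$ in $\K$ with $t(B-A)\not\subset Q-A_k$. By separation, there are $y_k\in X$ such that
$$t\,\sigma_{B-A}(y_k)>\sigma_{Q-A_k}(y_k)=\max_{A_k}a_{y_k}\ge0.$$
We normalize them so that $\sigma_{B-A}(y_k)=1$, and pass to a subsequence with a profile $a$. By (P1), $a\le t$ on $A$. Similarly, there is a sequence $(w_k)$ with $\sigma_{A-B}(w_k)=1$ whose profile $b$ is at most $t'$ on $B$. By \eqref{G}, $G\ge\sigma_{B-A}-t-t'$. So \eqref{obs} holds with $\e=1-t-t'$.

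Suppose now that both \eqref{crit} and \eqref{obs} hold. Lemma \ref{rigid} applies to $E=\{a<\infty\}$ and to $E'=\{b<\infty\}$. By \eqref{osc}, the oscillation of $q\mapsto q(y_k)+a(q)$ on $E$ tends to $0$. Hence \eqref{G} provides $p_k\in E'$ such that
\begin{equation}\label{gain}
(p_k-q)(y_k)\ge a(q)+b(p_k)+\e-o(1)\qquad\text{for every }q\in E.
\end{equation}
Symmetrically, there are $q_k\in E$ such that
$$(q_k-p)(w_k)\ge a(q_k)+b(p)+\e-o(1)\qquad\text{for every }p\in E'.$$
We may assume that $p_k\to p\in E'$ and $q_k\to q\in E$. Then $b(p_k)\to b(p)$ and $a(q_k)\to a(q)$. Put
$$A=\{a\le a(q)+\e/3\},\quad B=\{b\le b(p)+\e/3\},\quad s=a(q)+b(p)+\e.$$
For large $k$ we have $q,q_k\in A$ and $p,p_k\in B$. So $\liminf\sigma_{B-A}(y_k)\ge s$ and $\liminf\sigma_{A-B}(w_k)\ge s$. By Lemma \ref{bound},
$$\kappa(A,B)+\kappa(B,A)\le\frac{a(q)+\e/3}{s}+\frac{b(p)+\e/3}{s}<1,$$
a contradiction.
\end{proof}

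\section{Maps into $c$ and faces of the dual ball}

For $q\in Q$, let $F_q$ be the face of $Q$ which contains $q$ in its relative interior. Faces need not be exposed, and $Q$ counts as a face. We say that a set $C\subset Q$ \emph{slides at} $q$ if there is $\delta\in(0,1)$ such that
$$r+\delta(C-q)\subset Q\qquad\text{for all $r\in Q$ close enough to $q$}.$$
We consider the condition
\begin{equation}\tag{S}
\text{for all $p,q\in Q$, $F_p$ slides at $q$ or $F_q$ slides at $p$.}
\end{equation}
Recall that $Q$ is \emph{stable} if the midpoint map $Q\times Q\to Q$ is open \cite{P}. It is \emph{semialgebraic} if it is a finite Boolean combination of sets given by polynomial inequalities. This happens if and only if the unit ball of $X$ is semialgebraic.

\begin{theorem}\label{faces}
If {\rm(S)} holds, then $\A(X,c)=(0,1]$. The converse is true when $Q$ is stable or semialgebraic.
\end{theorem}

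We need two lemmas. Convex sets with property (iii) below are called \emph{locally nonconical}, or LNC. They were studied by Akemann, Shell and Weaver \cite{ASW}.

\begin{lem}\label{lnc}
{\rm(a)} If $C\subset Q$ does not slide at $q$, there are $r_k\to q$ in $Q$, $y_k\in X$ and $p_k\in C$ such that $r_k(y_k)=\|y_k\|$ and $(p_k-q)(y_k)=1$.

{\rm(b)} The following are equivalent:
\begin{itemize}
\item[(i)] $F_q$ slides at $q$ for every $q\in Q$;
\item[(ii)] for all $p,q\in Q$ and $t\in(0,1)$, we have $r+t(p-q)\in Q$ for all $r\in Q$ close enough to $q$;
\item[(iii)] the statement {\rm(ii)} holds for $t=1/2$.
\end{itemize}
In this case every polytope contained in $Q$ slides at every point of $Q$.
\end{lem}

\begin{proof}
(a) There are $r_k'\to q$ in $Q$, $\delta_k\downarrow0$ and $p_k\in C$ such that $s_k=r_k'+\delta_k(p_k-q)\notin Q$. Let $r_k$ be the point of $Q$ nearest to $s_k$ for some Euclidean norm. Then $r_k\to q$, and there is $y_k\in X$ with
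$$s_k(y_k)>r_k(y_k)=\|y_k\|\ge r_k'(y_k).$$
So $(p_k-q)(y_k)>0$, and we can normalize $y_k$.

(b) Assume (i), and suppose that $r_k'\to q$ in $Q$ while $r_k'+t(p-q)\notin Q$. Put $m=q+t(p-q)$. The argument of (a) gives $r_k\to m$ in $Q$ and $y_k$ with $r_k(y_k)=\|y_k\|$ and $(p-q)(y_k)>0$. Then $r_k+\delta(p-m)\notin Q$ for all $\delta>0$. As $p\in F_m$, this contradicts (i). So (i) implies (ii), which implies (iii).

By convexity, (iii) implies the assertion on polytopes. Finally, some polytope contained in $F_q$ contains $q+\eta(F_q-q)$ for some $\eta>0$, so this assertion implies (i).
\end{proof}

\begin{lem}\label{slide}
Assume that $Q$ is LNC. Then the hypothesis of Lemma \ref{rigid} holds. Let $(y_k)$, $(w_k)$ have profiles $a$, $b$. Then $E=\{a<\infty\}$ and $E'=\{b<\infty\}$ are faces of $Q$. If $E'$ slides at some $q\in E$, then $\limsup G(y_k)\le0$.
\end{lem}

\begin{proof}
Let $A=[p,q]\subset Q$. A set $A'\in\K$ close to $A$ contains points close to $p$ and to $q$. So $\pm(p-q)/2\in Q-A'$, and $\kappa(A,A)\ge1/2$.

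Let $m\in E$ be an interior point of a segment $[p,p']\subset Q$, and take $r_k\to m$ as in (P2). For $t\in(0,1)$ and large $k$, the points $r_k+t(p-m)$ and $r_k+t(p'-m)$ lie in $Q$. As $a_{y_k}$ is nonnegative at both and $a_{y_k}(r_k)$ is bounded, $(p-m)(y_k)$ is bounded. By (P1), $m+t(p-m)\in E$. Since $E$ is closed, $p\in E$. Thus $E$ is a face, and so is $E'$.

Suppose that $E'$ slides at $q\in E$ and that $G(y_k)\ge\e>0$ along a subsequence. Take $p_k\in E'$ as in \eqref{gain}, with $p_k\to p$, and $r_k\to q$ as in (P2). For large $k$ we have $r_k+\delta(p_k-q)\in Q$, so (P1) gives
$$a(q+\delta(p-q))\le a(q)-\delta(a(q)+\e).$$
Since $E$ is a face, $p\in E$. Since $a$ is affine on $E$, we get $a(p)\le-\e$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
Assume (S). Taking $p=q$ shows that $Q$ is LNC. In Lemma \ref{slide} we then have $E=F_q$ and $E'=F_p$ for some $p,q$. Hence $\limsup G(y_k)\le0$ or $\limsup G(-w_k)\le0$, and there is no obstruction.

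For the converse, assume that $\A(X,c)=(0,1]$. By Theorem \ref{main}, Lemma \ref{rigid} applies. A nonnegative affine function on $F_q$ which vanishes at $q$ is identically zero. So for every profile $a$,
\begin{equation}\label{zero}
a(q)=0\ \text{ and }\ F_q\subset\{a<\infty\}\quad\Longrightarrow\quad a=0\text{ on }F_q.
\end{equation}

\emph{Step 1: if $Q$ is LNC, then {\rm(S)} holds.} Suppose that (S) fails for $p,q$. Lemma \ref{lnc}(a) and (P1) give a sequence $(y_k)$ with $\sigma_{F_p-F_q}(y_k)\ge1$ whose profile $a$ vanishes at $q$. By Lemma \ref{slide} and \eqref{zero}, $a=0$ on $F_q$. Symmetrically, there is $(w_k)$ with $\sigma_{F_q-F_p}(w_k)\ge1$ whose profile vanishes on $F_p$. Then $G\ge\sigma_{F_p-F_q}$ and \eqref{obs} holds, a contradiction.

It remains to prove that $Q$ is LNC. We suppose that $F=F_q$ does not slide at $q$, and reach a contradiction in each of the two cases.

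\emph{Step 2: $Q$ is stable.} Take $r_k,y_k,p_k$ from Lemma \ref{lnc}(a) with $C=F$, where $(y_k)$ has a profile $a$. Let $v$ be such that $q\pm v\in Q$. By stability, $r_k$ is the midpoint of points $r_k^\pm\in Q$ with $r_k^\pm\to q\pm v$. Since $a_{y_k}(r_k)=0$, we have $a_{y_k}(r_k^\pm)=0$. So $a(q\pm v)=0$, and $v(y_k)\to0$ by \eqref{osc}. The linear span of these $v$ contains $F-q$. This contradicts $(p_k-q)(y_k)=1$.

\emph{Step 3: $Q$ is semialgebraic.} Besides the Tarski--Seidenberg theorem, we use two standard facts \cite{BCR,D}. A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic function $\mu:(0,1)\to[0,\infty)$ either vanishes near $0$ or satisfies $\mu(\tau)\sim C\tau^s$ as $\tau\to0$, with $C>0$ and $s$ rational.

The face $F$ is the intersection of $Q$ with an affine subspace, so it is semialgebraic. By Lemma \ref{lnc}(a), there are semialgebraic maps $\tau\mapsto r_\tau\in Q$ and $\tau\mapsto y_\tau\in X$ on $(0,1)$ with
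$$\|r_\tau-q\|<\tau,\qquad r_\tau(y_\tau)=\|y_\tau\|,\qquad\sigma_{F-q}(y_\tau)=1.$$
By a diagonal argument, choose $\tau_k\to0$ so that $(\tau_k^{-s}y_{\tau_k})$ has a profile $a^s$ for every rational $s$. Let $E_s=\{a^s<\infty\}$ and $Z_s=\{a^s=0\}$. These sets are compact and convex, and they contain $q$. By (P1) and (P2), $E_{s'}\subset Z_s$ when $s<s'$. Since $a^s$ is affine on $E_s$, either $Z_s=E_s$ or $\dim Z_s<\dim E_s$. It follows that $Z_s=E_s$ for all but finitely many $s$.

For $C\in\K$, put $e(C)=\max_{p\in F}\operatorname{dist}(p,C)$. By \eqref{osc} and the normalization of $y_\tau$, $F$ is not contained in $Z_0$. So $\eta=e(Z_0)>0$. Fix $\gamma\in(0,\eta)$ and consider the semialgebraic function
$$\mu(\tau)=\sup_{p\in F}\ \min\{a_{y_\tau}(r):r\in Q,\ \|r-p\|\le\gamma\}.$$
If $\mu$ vanished near $0$, (P1) would give $e(Z_0)\le\gamma$. Hence $\tau^{-s}\mu(\tau)$ has a finite positive limit for some rational $s$. As the limit is finite, (P1) gives $e(E_s)\le\gamma$. If we had $e(Z_s)<\gamma$, then (P2), applied to a fine enough finite net of $Z_s$, would give $\tau_k^{-s}\mu(\tau_k)\to0$. Therefore $e(E_s)\le\gamma\le e(Z_s)$.

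Thus the countably many intervals $[e(E_s),e(Z_s)]$ cover $(0,\eta)$, and all but finitely many of them are single points. The union of the others is closed and covers $(0,\eta)$ up to a countable set, so it contains $0$. Hence $e(E_s)=0<e(Z_s)$ for some $s$. This means that $F\subset E_s$ and $F\not\subset Z_s$, contrary to \eqref{zero}.
\end{proof}

We turn to applications.

\begin{cor}\label{examples}
We have $\A(X,c)=(0,1]$ in each of the following cases:
\begin{itemize}
\item[(a)] $Q=P\cap C$, where $P$ is a polytope and $C$ is a strictly convex body;
\item[(b)] $\dim X\le3$ and $Q$ is LNC;
\item[(c)] $\dim X\le3$ and $X$ is isometric to a subspace of $L_1$.
\end{itemize}
If $\dim X=3$ and $Q$ is semialgebraic, then $\A(X,c)=(0,1]$ if and only if $Q$ is LNC.
\end{cor}

\begin{proof}
(a) Let $q\in Q$. Checking the inequalities which define $P$ one at a time, we see that $r+\frac12(P-q)\subset P$ for $r\in P$ close to $q$. Also, the midpoint of two distinct points of $C$ is interior to $C$. So $Q$ is LNC. If $q$ is interior to $C$, then $Q$ itself slides at $q$. Otherwise $F_q=\{q\}$, which slides at every point. Thus (S) holds.

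(b) Faces of dimension at most one slide at every point, by Lemma \ref{lnc}. If $\dim F_q\ge2$, then near $q$ the set $Q$ coincides with $X^*$ or with a half-space, so $Q$ slides at $q$. Again (S) holds.

(c) Here $Q$ is a zonoid, and every zonoid is LNC \cite{ASW}.

The last assertion follows from (b) and Theorem \ref{faces}.
\end{proof}

For instance, (a) applies in every dimension to the norms
$$\|x\|=\inf\{\|x'\|_1+\lambda\|x''\|_2:x=x'+x''\},\qquad\lambda>0.$$
The next result contains the counterexample of \cite{LR}. It also produces a three-dimensional counterexample from every non-polyhedral plane.

\begin{cor}
Let $X_1$ and $X_2$ be nonzero finite dimensional normed spaces.
\begin{itemize}
\item[(a)] $\A(X_1\oplus_\infty X_2,c)=(0,1]$ if and only if both spaces are polyhedral.
\item[(b)] $\A(X_1\oplus_1X_2,c)=(0,1]$ if and only if $\A(X_1,c)=\A(X_2,c)=(0,1]$ and at least one of the spaces is polyhedral.
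\end{itemize}
\end{cor}

\begin{proof}
Let $Q_i$ be the dual ball of $X_i$. If $X_1$ is not polyhedral, we fix extreme points $p_k$ of $Q_1$ with $p_k\to p$ and $p_k\ne p$.

(a) If both spaces are polyhedral, Corollary \ref{examples}(a) applies. Suppose that $X_1$ is not polyhedral and take $q\in X_2^*$ of norm one. Let $A=[(p,0),(0,q)]$ and $A_k=[(p_k,0),(0,q)]$. If $t>0$ and $t(-p,q)\in Q-A_k$, then $\|\lambda p_k-tp\|+(1-\lambda+t)\le1$ for some $\lambda\in[0,1]$. So $\lambda\ge t$ and $\lambda p_k\in tp+(\lambda-t)Q_1$, which contradicts the extremality of $p_k$. Hence $\kappa(A,A)=0$.

(b) Here $Q=Q_1\times Q_2$. Suppose that neither space is polyhedral, and let $q$ be an accumulation point of extreme points of $Q_2$. Put $A=\{p\}\times Q_2$, $B=Q_1\times\{q\}$ and $A_k=\{p_k\}\times Q_2$. An inclusion $t(B-A)\subset Q-A_k$ implies $p_k+t(p_k-p)\in Q_1$, so $t=0$. Thus $\kappa(A,B)=0$, and likewise $\kappa(B,A)=0$. As the extension property passes to subspaces, the conditions in (b) are necessary.

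Conversely, let $X_1$ be polyhedral and suppose that \eqref{obs} holds in $X_1\oplus_1X_2$. We may assume that the components $(y_k^i)$ and $(w_k^i)$ have profiles. Then $G(x_1,x_2)=G_1(x_1)+G_2(x_2)$, where $G_i$ is the corresponding function on $X_i$. The polytope $Q_1$ slides at each of its points. By Lemma \ref{slide}, $\limsup G_1(y_k^1)\le0$ and $\limsup G_1(-w_k^1)\le0$. So the tails of the second components satisfy \eqref{obs} with $\e/2$, and $1\notin\A(X_2,c)$.
\end{proof}

Finally, we show that (S) cannot replace \eqref{crit} in Theorem \ref{main}.

\begin{theorem}
There is a three-dimensional normed space $X$ such that $\A(X,c)=(0,1]$ and $Q$ is not LNC. In particular, {\rm(S)} fails.
\end{theorem}

\begin{proof}
Write $e_\theta=(\cos\theta,\sin\theta)$. For $|s|\le1$, let
$$\rho(\theta,s)=\exp\Big(\frac{s^2-2}{\sin^2\theta}\Big)\ \text{ if }\sin\theta\ne0,\qquad\rho(\theta,s)=0\ \text{ otherwise}.$$
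This function is smooth. Fix $\gamma>0$ such that $\gamma(\rho+|\partial_\theta^2\rho|)<1$, and put $n_s(Re_\theta)=R(1-\gamma\rho(\theta,s))$ for $R\ge0$. The function $\nu=1-\gamma\rho$ is $\pi$-periodic in $\theta$ and satisfies $\nu>0$ and $\nu+\partial_\theta^2\nu>0$. So each $n_s$ is a smooth and strictly convex norm on $\R^2$. The gradient $\xi(\theta,s)=\nabla n_s(e_\theta)$ is continuous, it equals $e_\theta$ when $\sin\theta=0$, and
\begin{equation}\label{strict}
\xi(\theta',s)\cdot e_\theta<n_s(e_\theta)=\xi(\theta,s)\cdot e_\theta\qquad\text{if }e_{\theta'}\ne e_\theta.
\end{equation}
Let $X$ be $\R^2\times\R$ with the norm
$$\|(u,t)\|=\max_{|s|\le1}\big(n_s(u)+st\big).$$

All the points $(\xi(\theta,s),s)$ belong to $Q$. Among them are $q=(e_0,0)$, $p=(e_0,1)$, and the points $r_\theta=(\xi(\theta,0),0)$, which tend to $q$ as $\theta\to0$. If $\sin\theta\ne0$, the function $s\mapsto n_s(e_\theta)$ is strictly concave with its maximum at $0$. So $\|(e_\theta,t)\|=n_0(e_\theta)+o(t)$ as $t\downarrow0$. But $r_\theta+\frac12(p-q)$ takes the value $n_0(e_\theta)+t/2$ at $(e_\theta,t)$, so it is not in $Q$. Hence $Q$ is not LNC.

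Suppose that $y_k=(u_k,t_k)$ and $w_k=(u_k',t_k')$ satisfy \eqref{obs}. We pass to subsequences freely.

Assume first that $u_k\to u$. By Lemma \ref{easy}, $|t_k|\to\infty$, say $t_k\to+\infty$. As $t\to+\infty$, $\|(v,t)\|-t\to n_1(v)$ uniformly for bounded $v$. So $y_k\tto h$, where $h(v,t)=n_1(u-v)-n_1(u)-t$. Then $G(y_k)\le\|y_k\|+h(y_k)\to0$, a contradiction. The same argument applies to $(u_k')$.

We may thus assume that $u_k=R_ke_{\theta_k}$ and $u_k'=R_k'e_{\theta_k'}$, with $R_k,R_k'\to\infty$, $\theta_k\to\theta$ and $\theta_k'\to\theta'$. We may also assume that the functions
$$\f_k(s)=\|y_k\|-n_s(u_k)-st_k$$
epi-converge on $[-1,1]$ to a function $\f$, and that the analogous functions for $(w_k)$ epi-converge to $\psi$. All these functions have minimum $0$. Since $n_s(u_k-v)-n_s(u_k)\to-\xi(\theta,s)\cdot v$ uniformly in $s$, and similarly for $(u_k')$, we have
\begin{equation}\label{Gex}
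G(v,t)=\max_{s,s'}\big[(\xi(\theta',s')-\xi(\theta,s))\cdot v+(s'-s)t-\f(s)-\psi(s')\big].
\end{equation}

Let $t_k/R_k\to\lambda\in[-\infty,\infty]$. If $\lambda$ is finite, let $J$ be the set of maximizers of $s\mapsto n_s(e_\theta)+\lambda s$. If $\lambda$ is infinite, let $J=\{\operatorname{sgn}\lambda\}$. Dividing $\f_k$ by $R_k+|t_k|$, we see that $\{\f<\infty\}\subset J$. Let $(s_k,s_k')$ attain the maximum in \eqref{Gex} at $y_k$, with $(s_k,s_k')\to(s,s')$. Then $s_k,s\in J$, and $G(y_k)\ge0$ gives
$$\big(\xi(\theta',s_k')-\xi(\theta,s_k)\big)\cdot e_{\theta_k}+(s_k'-s_k)t_k/R_k\ge0.$$
If $\lambda$ is finite, we get in the limit
$$\xi(\theta',s')\cdot e_\theta+\lambda s'\ge n_s(e_\theta)+\lambda s\ge n_{s'}(e_\theta)+\lambda s'.$$
If $\lambda$ is infinite, the term $(s_k'-s_k)t_k/R_k$ is nonpositive and the other term is bounded. So $s'=s$, and $\xi(\theta',s)\cdot e_\theta\ge n_s(e_\theta)$. In both cases \eqref{strict} shows that $e_{\theta'}=e_\theta$ and $s'\in J$.

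If $\sin\theta\ne0$, then $J=\{s\}$, so $\f$ is finite only at $s$. By symmetry, $\psi$ is finite at only one point, which must be $s'=s$. Then $G=0$, a contradiction.

So $\sin\theta=0$, and \eqref{Gex} becomes
$$G(v,t)=\max_s(-st-\f(s))+\max_s(st-\psi(s)).$$
We claim that there is $\ell\in[0,1]$ such that
\begin{equation}\label{ell}
\{\f<\infty\}\subset[-\ell,\ell],\qquad\max_s(-st_k-\f(s))=-\ell|t_k|+o(1).
\end{equation}
Put $T_k=\max(1,|t_k|)$. Up to an additive constant, $\f_k(s)/T_k$ equals $D_k(s)-st_k/T_k$, where $D_k(s)=\beta_k(\exp(N_ks^2)-1)$ with $\beta_k\ge0$ and $N_k\to\infty$. (If $\sin\theta_k=0$, take $\beta_k=0$ and $N_k=k$.) We may assume that $\max\{s\in[0,1]:D_k(s)\le1\}$ tends to a limit $\ell$, and that $t_k/T_k\to\tau$. For $0\le s_1<s_2$, we have
$$\frac{\exp(N_ks_1^2)-1}{\exp(N_ks_2^2)-1}\longrightarrow0.$$
Hence $D_k(s)\to0$ for $|s|<\ell$ and $D_k(s)\to\infty$ for $|s|>\ell$. Also, $D_k(0)=0$ and $D_k$ is nondecreasing in $|s|$. So $\f_k/T_k$ epi-converges to the function equal to $\ell|\tau|-\tau s$ on $[-\ell,\ell]$ and to $\infty$ elsewhere. If $t_k\to t\in\R$, it follows that $\f(s)=\ell|t|-ts$ on $[-\ell,\ell]$ and $\f=\infty$ elsewhere. If $t_k\to\pm\infty$, it follows that $\f$ is finite only at the point $\tau\ell$, where it vanishes. In both cases \eqref{ell} holds.

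Let $\ell'$ be the corresponding number for $\psi$. Then
$$G(y_k)\le(\ell'-\ell)|t_k|+o(1),\qquad G(-w_k)\le(\ell-\ell')|t_k'|+o(1).$$
One of these inequalities contradicts \eqref{obs}. So there is no obstruction, and $\A(X,c)=(0,1]$.
\end{proof}

\end{document}
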